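\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{thx}{Theorem}
\renewcommand{\thethx}{\Alph{thx}}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\Ball}{\mathbb B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Multiplicity and curvature gaps]{Multiplicity and Curvature Gaps for the Minimal Surface Equation in Hyperbolic $3$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10, Secondary 35J20, 35B44, 58E05}

\begin{abstract}
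We study the Gauss equation for minimal immersions of a closed surface of genus $g\ge2$ into hyperbolic three-manifolds, with prescribed conformal structure and second fundamental form $\re(t\alpha)$. Huang, Lucia and Tarantello found two solutions for each $t$ below Uhlenbeck's threshold. We show that for small $t$ there are always at least $g$ solutions, realizing every admissible blow-up mass, and generically at least $\frac12\binom{4g-4}{2g-3}$. We also determine the values of the total extrinsic curvature that can be prescribed for all data: they are the numbers in $(0,4\pi(g-1))$ that are not multiples of $4\pi$. In every genus an open set of data misses all the multiples at once, including $4\pi$, which was thought to be attained when $g\geq 3$. In genus two, both cases of the concentration-compactness alternative for the mountain pass solution occur on open sets of data.
\end{abstract}

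\maketitle
\setcounter{section}{-1}

\section{Introduction: Geometric Settings}

Let $S$ be a closed oriented surface of genus $g\ge 2$ with a conformal structure $\sigma$. We write $g_\sigma$ for its hyperbolic metric, $\Delta$ and $dA$ for the associated Laplacian and area form, and $A=4\pi(g-1)$ for the area. Let $Q(\sigma)$ be the space of holomorphic quadratic differentials. Fix $\alpha\in Q(\sigma)\setminus\{0\}$ and put $K=\|\alpha\|_\sigma^2$.

The metric $g_0=e^{-v}g_\sigma$ and the form $\mathrm{II}=\re(t\alpha)$ are the fundamental forms of a minimal immersion of $S$ into a hyperbolic three-manifold, possibly incomplete, exactly when $v$ solves the Gauss equation
\begin{equation}\label{ge}
-\Delta v=2t^2Ke^v+2e^{-v}-2;
\end{equation}
see \cite{Uhl83,Tau04}. We call this problem $(1)_t$. The \emph{total extrinsic curvature} of the immersion is
\[
\rho(v)=\int_S|\det\nolimits_{g_0}\mathrm{II}|\,dA_{g_0}=t^2\int_SKe^v\,dA=A-\int_Se^{-v}\,dA .
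\]
It lies in $(0,A)$ when $t>0$.

Uhlenbeck \cite{Uhl83} constructed a curve of stable solutions on an interval $[0,\tau_0]$. Huang and Lucia \cite{HL12} found a second solution for $0<t<\tau_0$. The most complete description so far is due to Huang, Lucia and Tarantello. We record the parts we use, numbered as in the arXiv version of \cite{HLT21}. Let $n(p)$ be the order of vanishing of $\alpha$ at $p$.

\begin{theorem}[{\cite[Theorems A, D and Corollary 3.3]{HLT21}}]\label{HLT}\leavevmode
\begin{enumerate}[{\bf (i)}]
\item Problem $(1)_t$ is solvable if and only if $t\le\tau_0$, and it has at least two solutions for $0<t<\tau_0$. Solutions are positive for $t>0$. For each $\delta>0$, the solutions with $t\ge\delta$ are uniformly bounded in $C^2(S)$.
\item Let $v_n$ solve $(1)_{t_n}$ with $t_n\to0$, and let $c_n$ be its mean. Along a subsequence, $\rho(v_n)\to4\pi m$ for some $m\in\{0,\dots,g-1\}$. Moreover, either $v_n-c_n$ converges in $C^2(S)$, or it converges in $C^2_{loc}$ off a finite nonempty set $\{p_j\}$ and
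\[
t_n^2Ke^{v_n}\rightharpoonup4\pi\sum_j(1+n(p_j))\delta_{p_j}.
\]
\end{enumerate}
\end{theorem}

Three questions remain after that paper.

First, the unstable solution constructed there has $m=1$, and it was asked whether solutions with other blow-up patterns exist.

Second, \cite[Theorem E]{HLT21} produces a solution with any prescribed $\rho\in(0,A)\setminus4\pi\Z$, for a suitable $t$. It also asserts this for $\rho=4\pi$ when $g\ge3$, and leaves the other multiples of $4\pi$ open.

Third, for $g=2$ the behavior of the unstable solution depends on whether
\begin{equation}\label{J}
\Jcal(w)=\frac12\int_S|\nabla w|^2\,dA-8\pi\log\Big(\frac1A\int_SKe^w\,dA\Big),\qquad \int_Sw\,dA=0,
\end{equation}
attains its infimum. This was posed as an open problem.

Later work has mostly prescribed the Dolbeault class of $\bar\alpha/g_0$ in place of $\alpha$. That problem has exactly one solution \cite{GU07,HLT23}, and its degenerations are studied in \cite{Tar23,TT24,TT25}. For prescribed $\alpha$ we know of no lower bound better than two.

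\section{Introduction: Main results}

Let $n_1,\dots,n_N$ be the multiplicities of the zeros of $\alpha$. For $0\le m\le g-2$, let $d_m$ be the coefficient of $x^m$ in
\begin{equation}\label{gen}
(1-x)^{1-2g}\prod_{j=1}^N(1+x+\dots+x^{n_j}),
\end{equation}
and set $d_{-1}=d_{g-1}=0$. By Theorem \ref{HLT}(ii), for small $t$ every solution belongs to one of the sets
\[
\Sigma_m(t)=\{v \text{ solves }(1)_t:\ |\rho(v)-4\pi m|<2\pi\},\qquad 0\le m\le g-1,
\]
and $\rho\to4\pi m$ uniformly on $\Sigma_m(t)$ as $t\to0$. A solution is \emph{nondegenerate} if the linearized operator is invertible.

\begin{thx}\label{A}
For every $\sigma$ and every $\alpha\ne0$ there is $t_*>0$ such that the following hold for $0<t<t_*$.
\begin{enumerate}[{\bf (i)}]
\item Each $\Sigma_m(t)$ is nonempty, with Leray--Schauder degree $d_m-d_{m-1}\neq0$. Thus $(1)_t$ has at least $g$ solutions, and every mass $4\pi m$ allowed by Theorem \ref{HLT} occurs.
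\item If all solutions of $(1)_t$ are nondegenerate, then $\Sigma_m(t)$ has at least $d_{m-1}+d_m$ elements. If also the zeros of $\alpha$ are simple, the number of solutions is at least
\[
\frac12\binom{4g-4}{2g-3}.
\]
\end{enumerate}
For every $\sigma$ and almost every $\alpha$, both hypotheses in {\bf (ii)} hold for almost every $t$.
\end{thx}

For $g=2,3,4,5$ this bound is $2$, $28$, $396$, $5720$. It grows like $16^g/\sqrt g$.

Our second result shows that no multiple of $4\pi$ can be prescribed in general. It also covers the endpoint $\rho=A$, where the limiting equation is
\begin{equation}\label{lim}
-\Delta w=2A\Big(\frac{Ke^w}{\int_SKe^w\,dA}-\frac1A\Big).
\end{equation}

\begin{thx}\label{B}
For every $g\ge2$ there is a nonempty open set of pairs $(\sigma,\alpha)$, in the bundle of quadratic differentials over Teichm\"uller space, for which:
\begin{enumerate}[{\bf (i)}]
\item the set of total extrinsic curvatures of all solutions of $(1)_t$, $t>0$, is exactly
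\[
\big(0,4\pi(g-1)\big)\setminus4\pi\Z;
\]
\item equation \eqref{lim} has no solution. Equivalently, the class $\sigma$ contains no metric of curvature $+1$ whose cone points are the zeros of $\alpha$, with angles $2\pi(1+n_j)$.
\end{enumerate}
\end{thx}

Now let $g=2$. Let $G(z,p)=-\frac1{2\pi}\log\dist(z,p)+\gamma(z,p)$ be the Green's function of $g_\sigma$ with mean zero, and put
\[
\Phi(p)=\log K(p)+4\pi\gamma(p,p).
\]

\begin{thx}\label{C}
Let $g=2$. If no Weierstrass point maximizes $\Phi$, then $\Jcal$ attains its infimum. This condition holds on a nonempty open set of pairs $(\sigma,\alpha)$. On another nonempty open set, $\Jcal$ has no critical point. Hence both alternatives of \cite[Theorem C]{HLT21} occur on open sets.
\end{thx}

\begin{rem}
For $g\ge3$, Theorem \ref{B} contradicts the case $\rho=4\pi$ of \cite[Theorem E]{HLT21}. The argument in \cite[\S6.2]{HLT21} reads the sign of $\rho_n-4\pi$ from a negative multiple of $e^{-w_0}$, evaluated at the blow-up point, where $w_0=\lim(v_n-c_n)$. Since $w_0=+\infty$ at that point, this coefficient is zero, and the sign is decided at the next order. We do not use Theorem E. Its noncritical part is recovered in Lemma \ref{deg1}.
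\end{rem}

\begin{rem}
The gaps do depend on the data. If $(\sigma,\alpha)$ is pulled back from genus two by an unramified cover of degree $g-1$, then lifted solutions realize every $\rho\in(0,A)$.
\end{rem}

\begin{rem}
We do not prove that the count in Theorem \ref{A}(ii) is optimal. Also, Theorem \ref{A} prescribes the mass of the blow-up divisor, but not its support.
\end{rem}

\begin{rem}
Theorem \ref{A} rests on the degree formula of Chen and Lin \cite{CL15}. The null-homotopy in its proof is modeled on the cone construction for barycenter spaces, which underlies Morse-theoretic counts such as \cite{BDM11}.

Theorem \ref{B} transplants a phenomenon known in genus one. The equation $\Delta u+e^u=8\pi k\delta_0$ has no solution on a rectangular torus, by Lin and Wang \cite{LW10} for $k=1$ and by Chen and Lin \cite{CL20} for all $k$. See \cite{CLW15} for the link with the Lam\'e equation, \cite{CL21} for the blow-up configurations, and \cite{CZ26} for the noncritical count. The second-order mass defect is a version of the quantity introduced in \cite{CCL03}. Our contribution is a mass estimate that is uniform on degenerating surfaces, and allows bubbles anywhere on them.

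The role of Weierstrass points in genus two was observed in \cite{TT24} for a related problem.
\end{rem}

\subsection*{Plan of the rest of the paper:} Section \ref{s2} collects preliminary estimates. In \S\ref{s3} we prove a local mass formula and compute the energy of all solutions for small $t$. Theorems \ref{A}, \ref{B} and \ref{C} are proved in \S\ref{s4}, \S\ref{s5} and \S\ref{s6}.

\section{Elementary estimates}\label{s2}

We write $\Delta_0$ for the flat Laplacian in a conformal coordinate $z$, and $D_r=\{|z|<r\}$. If $g_0=e^{2\phi}|dz|^2$, then \eqref{ge} becomes
\begin{equation}\label{loc}
\Delta_0\phi=\kappa e^{2\phi}+t^2|\alpha|^2e^{-2\phi}
\end{equation}
with $\kappa=1$. Equation \eqref{lim} becomes \eqref{loc} with $\kappa=0$ and $t^2=A/\int Ke^w$. In that case $t^2|\alpha|^2e^{-2\phi}|dz|^2$ is the spherical metric of Theorem \ref{B}(ii). In both cases the right side of \eqref{loc} defines a measure on $S$ of total mass $A$.

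We use the following known result.

\begin{theorem}[{\cite{BT02}, \cite[Theorem 1.1]{CL15}}]\label{CL}
Let $4\pi m<\rho<4\pi(m+1)$. The solutions of
\[
-\Delta w=2\rho\Big(\frac{hKe^w}{\int_ShKe^w}-\frac1A\Big),\qquad\int_Sw=0,
\]
are bounded in $C^1(S)$, uniformly for $\log h$ in a bounded subset of $C^1(S)$. For $h=1$ their Leray--Schauder degree is the coefficient of $x^m$ in \eqref{gen}.
\end{theorem}

Since the Green's function is bounded below, a function $v$ with mean $c$ satisfies
\begin{equation}\label{low}
-\Delta v\ge-2\quad\Longrightarrow\quad v-c\ge-C\ \text{ and }\ \|v-c\|_{L^1}\le C .
\end{equation}
On degenerating surfaces we use a standard local substitute.

\begin{lem}\label{osc}
Let $f$ be a smooth function on a closed surface $(S,h)$ with $\|\Delta_hf\|_{L^1(S)}\le M$. If $\Ball$ is a ball and $f_\Ball$ is the mean of $f$ on it, then $\|f-f_\Ball\|_{L^1(\Ball)}\le C$. The constant depends only on $M$, the area of $\Ball$ and its Poincar\'e--Sobolev constant.
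\end{lem}

\begin{proof}
Let $c$ be a median of $f$ on $\Ball$, and put $f_s=\min\{(f-c)^+,s\}$. Testing $\Delta_hf$ with $f_s$ gives $\int_S|\nabla f_s|^2\le Ms$. Since $f_s$ vanishes on half of $\Ball$, we get $\|f_s\|^4_{L^4(\Ball)}\le Cs^2$. Hence $|\Ball\cap\{f-c>s\}|\le Cs^{-2}$. Apply the same argument to $-f$ and integrate in $s$.
\end{proof}

The next lemma is a form of the smoothness of the moduli space of minimal germs \cite{Tau04}. The inequality in its proof is the one behind \cite{GU07,HLT23}.

\begin{lem}\label{sard}
For almost every $\alpha\in Q(\sigma)$ and almost every $t>0$, all solutions of $(1)_t$ are nondegenerate.
\end{lem}

\begin{proof}
Take $t=1$ and regard \eqref{ge} as an equation for $(v,\alpha)\in H^2(S)\times Q(\sigma)$. Suppose its differential is not onto at a solution. Then there is a real $\psi\ne0$ in the kernel of $-\Delta-2Ke^v+2e^{-v}$ such that the Beltrami differential $\psi\bar\alpha e^{-2\phi}$ annihilates $Q(\sigma)$. By Serre duality, $\psi\bar\alpha e^{-2\phi}=X_{\bar z}$ for a smooth vector field $X\partial_z$.

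Put $J=\int\psi^2Ke^v\,dA$. Integration by parts, with respect to $dx\,dy$, gives
\[
J=\int e^{2\phi}|X_{\bar z}|^2=\int e^{2\phi}\big(|X_z+2\phi_zX|^2+2\phi_{z\bar z}|X|^2\big)\ge\frac12\int|\alpha X|^2 .
\]
It also gives
\[
J=\int\psi\alpha X_{\bar z}=-\int\alpha X\psi_{\bar z}\le(2J)^{1/2}\cdot\tfrac12\|\nabla\psi\|_2 .
\]
So $2J\le\|\nabla\psi\|_2^2$. This contradicts $\|\nabla\psi\|_2^2-2J+2\int\psi^2e^{-v}\,dA=0$.

The solutions $(v,\alpha)$ therefore form a smooth manifold of the same dimension as $Q(\sigma)$. The regular values of its projection to $Q(\sigma)$ are the $\alpha$ for which all solutions are nondegenerate. Conclude by the theorems of Sard and Fubini.
\end{proof}

\section{Blow-up Analysis}\label{s3}

\subsection{A local mass formula}
On a disc, consider a smooth solution of
\begin{equation}\label{model}
\Delta_0\phi=\kappa e^{2\phi}+b,\qquad b=\tau^2|q|^2e^{-2\phi},
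\end{equation}
where $\kappa\ge0$ and $\tau>0$ are constants and $q$ is holomorphic. Cross-differentiation shows that \eqref{model} is the compatibility condition of the real-linear system
\begin{equation}\label{spin}
\begin{aligned}
\xi_{\bar z}&=\tfrac{\sqrt\kappa}2e^\phi\bar\xi,&\qquad \xi_z&=\phi_z\xi-\tfrac{\tau q}2e^{-\phi}\bar\eta,\\
\eta_{\bar z}&=-\tfrac{\sqrt\kappa}2e^\phi\bar\eta,& \eta_z&=\phi_z\eta+\tfrac{\tau q}2e^{-\phi}\bar\xi .
\end{aligned}
\end{equation}
This is a spinor form of the frame equations of a minimal surface in a space of curvature $-\kappa$; compare \cite{Bob91}.

For a nonzero solution, put $E=e^{-\phi}(|\xi|^2+|\eta|^2)>0$. Then \eqref{spin} gives
\begin{equation}\label{ids}
\begin{gathered}
E_z=\tfrac{\sqrt\kappa}2(\xi^2-\eta^2),\qquad \xi\eta_z-\eta\xi_z=\tfrac12\tau qE,\\
\xi\eta_{\bar z}-\eta\xi_{\bar z}=-\sqrt\kappa\,e^\phi\re(\xi\bar\eta).
\end{gathered}
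\end{equation}
Let $\Gamma=\eta/\xi$, a smooth map to the Riemann sphere, and let $\omega$ be the round area form, of total mass $4\pi$. Since
\[
\Gamma^*\omega=\frac{4(|\Gamma_z|^2-|\Gamma_{\bar z}|^2)}{(1+|\Gamma|^2)^{2}}\,dx\,dy,
\]
the identities \eqref{ids} yield
\begin{equation}\label{mass}
b\,dx\,dy=\Gamma^*\omega+4\kappa E^{-2}\big(\re\xi\bar\eta\big)^2dx\,dy .
\end{equation}

\begin{lem}\label{Q}
Let $\phi$ solve \eqref{model} on $D_{4\delta}$, with $\kappa,\tau,\sup|q|\le\Lambda$ and $|\phi|\le\Lambda$ on $D_{4\delta}\setminus D_{\delta/2}$. Solve \eqref{spin} with $\xi(\delta)=e^{\phi(\delta)/2}$ and $\eta(\delta)=0$. The following hold, with constants depending only on $\delta$ and $\Lambda$.
\begin{enumerate}[{\bf (i)}]
\item On $D_{2\delta}$ we have $C^{-1}\le E\le C$, and $\xi$ and $\eta/\tau$ are bounded in $C^{1,1/2}$.
\item $\dist\big(\int_{D_\delta}b,\,4\pi\Z\big)\le C\tau^2$. More precisely, for small $\tau$,
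\begin{equation}\label{bdry}
\int_{D_\delta}b\ \in\ 4\pi\Z+\oint_{\partial D_\delta}\frac{2\im(\bar\Gamma\,d\Gamma)}{1+|\Gamma|^2}+O(\kappa\tau^2).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Since $\phi$ is subharmonic, $\phi\le\Lambda$ on the whole disc. By \eqref{ids}, $|\nabla\log E|\le\sqrt\kappa e^\phi$, and $E(\delta)=1$. So $E$ is bounded above and below, and $\xi,\eta$ are bounded.

On the annulus $3\delta/4\le|z|\le3\delta$, interior estimates bound $\nabla\phi$. Hence $|\nabla\eta|\le C|\eta|+C\tau$ there, and Gronwall's inequality gives $|\eta|\le C\tau$ on the annulus. Let $\theta$ be the Cauchy transform of the bounded function $\eta_{\bar z}/\eta$, extended by zero where $\eta=0$. Then $\theta$ is bounded and $e^{-\theta}\eta$ is holomorphic. By the maximum principle, $|\eta|\le C\tau$ on $D_{3\delta}$.

The $\bar\partial$-equations now bound $\xi$ and $\eta/\tau$ in $W^{1,4}_{loc}(D_{3\delta})$. So $e^\phi=(|\xi|^2+|\eta|^2)/E$ is locally bounded in $C^{1/2}$, and the same equations give (i).

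For (ii) we may assume that $\tau$ is small. Then $|\xi|\ge1/C$ on $\partial D_\delta$, so $\Gamma$ and $\nabla\Gamma$ are $O(\tau)$ there. The form $2\im(\bar\zeta d\zeta)/(1+|\zeta|^2)$ is a primitive of $\omega$ on $\C$. Its pullback computes $\int_{D_\delta}\Gamma^*\omega$ modulo $4\pi$, as one sees by capping off the boundary curve with a disc in $\C$. The last term of \eqref{mass} is $O(\kappa\tau^2)$ by (i). This proves \eqref{bdry}, in which the boundary integral is $O(\tau^2)$.
\end{proof}

Take a sequence as in Lemma \ref{Q}, with $\delta$ and $\Lambda$ fixed, $\kappa_n\to\kappa$, $\tau_n\to\tau$ and $q_n\to q$. Along a subsequence, $\xi_n\to U$ and $\eta_n/\tau_n\to W$ in $C^1(D_{2\delta})$, and $E_n\to E$ uniformly. Moreover
\begin{equation}\label{wr}
UW_z-WU_z=\tfrac12qE .
\end{equation}

\begin{lem}\label{Qlim}\leavevmode
\begin{enumerate}[{\bf (i)}]
\item If $\tau>0$ and $q$ has no zeros, then $\phi_n$ is uniformly bounded on $D_\delta$.
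\item If $\tau=0$, then $e^{\phi_n}\to|U|^2/E$ uniformly. The function $U$ has finitely many zeros $p$, at each of which $|U|\asymp|z-p|^{j(p)}$ for an integer $j(p)\ge1$. Also $b_n\rightharpoonup4\pi\sum j(p)\delta_p$.
\item If $\tau=\kappa=0$ and $q\equiv1$, then $E\equiv1$, and $U$ is holomorphic with simple zeros, say $k$ of them. The function $U''/U$ is holomorphic, $U^{-2}$ has a meromorphic primitive $F$, and
\[
\frac1{\tau_n^2}\Big(\int_{D_\delta}b_n-4\pi k\Big)\longrightarrow\frac12\oint_{\partial D_\delta}\im(\bar F\,dF).
\]
\end{enumerate}
\end{lem}

\begin{proof}
In case (i), the second identity in \eqref{ids} and the $C^1$ bounds give $|\xi_n|+|\eta_n|\ge1/C$.

In case (ii), $|U_{\bar z}|\le C|U|$, so as above $U$ is a holomorphic function times a bounded exponential. It has no zeros outside $\overline{D}_{\delta/2}$. The subharmonic functions $\phi_n$ converge in $L^1_{loc}$ to $\log(|U|^2/E)$, whose Laplacian has an atom of mass $4\pi j(p)$ at $p$. The term $\kappa_ne^{2\phi_n}$ is bounded, and $b_n\to0$ away from the zeros. This proves (ii).

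In case (iii), $E\equiv1$ by \eqref{ids}, and $U,W$ are holomorphic with $UW'-WU'=\frac12$. So the zeros of $U$ are simple and are not zeros of $W$. Hence $U''/U=W''/W$ is holomorphic, and $F=2W/U$ satisfies $F'=U^{-2}$. Finally $\Gamma_n/\tau_n\to F/2$ in $C^1(\partial D_\delta)$, and the limit follows from \eqref{bdry} and (ii).
\end{proof}

\subsection{The energy of solutions}
The solutions of $(1)_t$ are the critical points in $H^1(S)$ of
\[
\Ical_t(v)=\int_S\Big(\frac12|\nabla v|^2-2t^2Ke^v+2e^{-v}+2v\Big)dA .
\]
Put $L=\log(1/t^2)$.

\begin{pro}\label{energy}
As $t\to0$, all solutions of $(1)_t$ satisfy $\Ical_t(v)=2\rho(v)L+O(1)$, uniformly.
\end{pro}

\begin{proof}
It suffices to consider a sequence as in Theorem \ref{HLT}(ii). We drop the index. Let $c>0$ be the mean of $v$, and put $\tau^2=t^2e^c$ and $b=t^2Ke^v$. Multiply \eqref{ge} by $v-c$ and integrate. Using \eqref{low} and $0<e^{-v}\le1$, we obtain
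\[
\Ical_t(v)=\int_S(v-c)b+2Ac+O(1).
\]
We claim that
\begin{equation}\label{claim}
\int_S(v-c)b=-2\rho\log\tau^2+O(1).
\end{equation}
Given this, $\Ical_t(v)=2\rho L+2(A-\rho)c+O(1)$. By \eqref{low}, $0\le(A-\rho)c\le Cce^{-c}$, and the proposition follows.

If $v-c$ converges in $C^2(S)$, then $\tau^2\asymp\rho$, and both sides of \eqref{claim} are bounded.

Otherwise $\tau\to0$. Away from the blow-up points, $v-c$ is bounded and $b=O(\tau^2)$. Center a coordinate at a blow-up point $p$, and write $g_\sigma=e^{2u_\sigma}|dz|^2$. Then $\phi=u_\sigma-\frac12(v-c)$ solves \eqref{model} with $\kappa=e^{-c}$ and $q=\alpha$. With $b$ now denoting the density in this coordinate, it remains to show that on a small disc $D$,
\begin{equation}\label{claim2}
\int_D\phi\,b=\log\tau^2\int_Db+O(1).
\end{equation}

Let $\nu=n(p)$. The mass at $p$ is $4\pi(\nu+1)$, so Lemma \ref{Qlim}(ii) gives $|U|\asymp|z|^{\nu+1}$. The limit $\phi_\infty$ of $\phi$ differs from $(2\nu+2)\log|z|$ by a function with bounded Laplacian. Since $U_z=(\phi_\infty)_zU$ off the origin, $|U_z|\le C|z|^\nu$. If $W(0)=0$, the left side of \eqref{wr} would be $O(|z|^{\nu+1})$, whereas the right side is of exact order $|z|^\nu$. Thus $W(0)\ne0$.

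Choose $D$ so small that $|\eta|\asymp\tau$ on it. On $D$ we then have
\[
\phi=\log\tau^2+\log(1+|\Gamma|^{-2})+O(1),\qquad|\Gamma|\ge\tau/C,
\]
and $|\Gamma|\le M\tau$ on $\partial D$ for some constant $M$. We must bound $\int_D\log(1+|\Gamma|^{-2})\,b$.

Where $|\Gamma|\le M\tau$ we have $|\xi|\ge1/C$, hence $b=O(\tau^2)$. This set contributes $O(\tau^2|\log\tau|)$.

Over $\{|\zeta|>M\tau\}$ the map $\Gamma$ is proper and has a constant degree $\ell$. This degree is bounded, because $\Gamma^*\omega\le b\,dx\,dy$. By \eqref{mass}, the remaining contribution is
\[
\ell\int_{|\zeta|>M\tau}\log(1+|\zeta|^{-2})\,\omega+O(\tau^2|\log\tau|)=O(1).
\]
This proves \eqref{claim2}.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s4}

\subsection{Degree computation}
The degree of an equation $-\Delta v=\mathcal N(v)$ will mean the Leray--Schauder degree in $H^1(S)$ of the map
\[
v\mapsto v-(1-\Delta)^{-1}(v+\mathcal N(v)).
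\]
For $(1)_t$ this map is $\nabla\Ical_t$. So a nondegenerate solution contributes $(-1)^i$, where $i$ is its Morse index.

\begin{lem}\label{deg1}
Let $4\pi m<\rho_*<4\pi(m+1)$ with $0\le m\le g-2$. The solutions of
\begin{equation}\label{mf}
-\Delta v=\frac{2\rho_*Ke^v}{\int_SKe^v}+2e^{-v}-2
\end{equation}
form a bounded set of degree $d_m>0$. Each solves $(1)_s$ with $s^2=\rho_*/\int_S Ke^v$ and has $\rho(v)=\rho_*$.
\end{lem}

\begin{proof}
Write $v=w+c$, where $c$ is the mean. For $\theta\in[0,1]$, replace $e^{-v}$ in \eqref{mf} by $f_\theta=\theta e^{-v}+(1-\theta)e^{-c}$. Any solution of the new equation has $w\ge-C$, by \eqref{low}. Integration gives
\[
e^{-c}\Big(\theta\int_Se^{-w}+(1-\theta)A\Big)=A-\rho_* .
\]
The bracket lies in $[A,Ae^C]$, so $c$ and $f_\theta$ are bounded.

Let $\zeta$ have mean zero and solve $-\Delta\zeta=2f_\theta-2(A-\rho_*)/A$. It is bounded in $C^1$, and $w-\zeta$ solves the equation of Theorem \ref{CL} with $h=e^\zeta$. So the solutions are bounded uniformly in $\theta$.

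At $\theta=0$ the equation splits into the equation of Theorem \ref{CL} for $w$, with $h=1$, and the scalar equation $2-2\rho_*/A-2e^{-c}=0$. Their degrees are $d_m$ and $1$.
\end{proof}

\begin{lem}\label{deg2}
For small $t$ and $0\le m\le g-1$, the set $\Sigma_0(t)\cup\dots\cup\Sigma_m(t)$ has degree $d_m$.
\end{lem}

\begin{proof}
For $m=g-1$, increase $t$ beyond $\tau_0$. By Theorem \ref{HLT}(i), the degree is $0=d_{g-1}$.

Let $m\le g-2$ and $\rho_*=4\pi m+2\pi$. By Theorem \ref{HLT}(ii), for small $t$ no solution of $(1)_s$ with $s\le t$ has $\rho=\rho_*$. For $s\in[t,\tau_0+1]$ consider
\[
-\Delta v=2\lambda_s(v)Ke^v+2e^{-v}-2,\qquad\lambda_s(v)=\min\Big\{s^2,\frac{\rho_*}{\int_SKe^v}\Big\}.
\]
A solution solves $(1)_{s'}$ with $s'=\sqrt{\lambda_s(v)}$. Either $s'=s$ or $\rho(v)=\rho_*$, and in both cases $s'\ge t$. So the solutions are uniformly bounded, and the degree does not depend on $s$.

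At $s=t$ the solutions are those of $(1)_t$ with $\rho<\rho_*$, and $\lambda_s=t^2$ near them. At $s=\tau_0+1$ we have $s'\le\tau_0<s$. So the solutions are exactly those of \eqref{mf}, and the two equations agree near them. Now apply Lemma \ref{deg1}.
\end{proof}

Thus $\Sigma_m(t)$ has degree $d_m-d_{m-1}$. For $m\le g-2$ this is the coefficient of $x^m$ in $(1-x)^{2-2g}\prod_j(1+\dots+x^{n_j})$, which is positive. For $m=g-1$ it is $-d_{g-2}<0$. This proves Theorem \ref{A}(i).

\subsection{Morse inequalities}
The following homotopy lets us replace the difference $d_m-d_{m-1}$ by the sum.

\begin{lem}\label{cone}
For small $t$ and any $a,a'\in\R$, there is a homotopy $\mathcal H_s:\{\Ical_t\le a\}\to H^1(S)$, $0\le s\le1$, such that $\mathcal H_0$ is the inclusion, $\Ical_t\circ\mathcal H_1\le a'$, and
\[
\Ical_t(\mathcal H_s(v))\le\Ical_t(v)+8\pi L+C .
\]
The constant $C$ depends only on $(\sigma,\alpha)$.
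\end{lem}

\begin{proof}
Fix a coordinate disc $D_\delta$ on whose closure $K>0$. Put
\[
\psi=4\log^+\frac{\delta}{\max\{|z|,\epsilon t\}},
\]
extended by zero. Then $t^2\int Ke^\psi\ge C^{-1}\epsilon^{-2}$. We fix $\epsilon$ so that this is at least $A$. Also
\[
\frac12\int|\nabla\psi|^2+2\int\psi\le8\pi L+C .
\]
The potential $-2t^2Ke^v+2e^{-v}+2v$ has $v$-derivative at most $2$, and is decreasing for $v\le0$. The homotopy has three stages.

First deform $v$ linearly to $v^+$. This does not increase $\Ical_t$.

Next pass through $\max\{v^+,s\psi\}$, $0\le s\le1$. This is continuous in $H^1$, and it raises $\Ical_t$ by at most $\frac12\int|\nabla\psi|^2+2\int\psi$.

The resulting function $V$ has $t^2\int Ke^V\ge A$. Hence, for $c\ge0$,
\[
\frac d{dc}\Ical_t(V+c)\le-2A(e^c-1).
\]
Adding constants, up to a large value independent of $v$, completes the homotopy.
\end{proof}

Assume now that all solutions of $(1)_t$ are nondegenerate. They are then finite in number. The functional $\Ical_t$ satisfies the Palais--Smale condition \cite[Theorem 4.3]{HLT21}. Write $X^s=\{\Ical_t\le8\pi sL\}$, and use rational homology.

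By Proposition \ref{energy}, for small $t$ the critical values of $\Sigma_m(t)$ lie within $L$ of $8\pi mL$. Put $X_m=X^{m+1/3}$ and $Z=X^{-2}$. The inclusion
\[
(X_m,Z)\subset(X^{m+2/3},X^{-2/3})
\]
crosses no critical value, so it is an isomorphism in homology.

For small $t$ we have $8\pi L+C\le\frac43\cdot8\pi L$. Lemma \ref{cone} therefore deforms the pair $(X_{m-1},Z)$, inside $(X^{m+2/3},X^{-2/3})$, into $X^{-2/3}$. Hence $H_*(X_{m-1},Z)\to H_*(X_m,Z)$ is zero. The exact sequence of the triple breaks up as
\[
0\to H_j(X_m,Z)\to H_j(X_m,X_{m-1})\to H_{j-1}(X_{m-1},Z)\to0 .
\]
By Lemma \ref{deg2}, the Euler characteristic of $(X_m,Z)$ is $d_m$. The Morse inequalities give
\[
\#\Sigma_m(t)\ge\dim H_*(X_m,Z)+\dim H_*(X_{m-1},Z)\ge d_m+d_{m-1}.
\]

Suppose the zeros are simple, and put $n=g-1$. The sum of these bounds is $2\sum_{m\le g-2}d_m$. Writing this coefficient as a residue and substituting $y=x/(1+x)^2$, we find
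\begin{align*}
2\,[x^{n-1}]\frac{(1+x)^{4n}}{(1-x)^{2n+2}}&=2\,[y^{n-1}](1-4y)^{-n-3/2}\\
&=\frac{2^n(2n+3)(2n+5)\cdots(4n-1)}{(n-1)!}=\frac12\binom{4n}{2n-1}.
\end{align*}
This proves (ii). The last assertion of Theorem \ref{A} follows from Lemma \ref{sard} and Bertini's theorem. \qed

\section{Prescribing extrinsic curvature}\label{s5}

\subsection{The Lam\'e equation on the square torus}
Let $T=\C/(\Z+i\Z)$, with Weierstrass function $\wp$. For an integer $k\ge1$ and $B\in\C$, consider
\begin{equation}\label{lame}
y''=Vy,\qquad V=k(k+1)\wp+B .
\end{equation}
Since $V$ is even, there is a basis of solutions
\[
y_+=z^{k+1}(1+O(z^2)),\qquad y_-=z^{-k}(1+O(z^2)),
\]
where the brackets are power series in $z^2$. So all solutions are meromorphic on $\C$. The translations by $1$ and $i$ act on them by commuting matrices $M_1,M_2\in SL_2(\C)$.

The next lemma is essentially contained in \cite{CL20,CL21}. We include a short proof.

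\begin{lem}\label{Lame}
Suppose \eqref{lame} has a solution $y\ne0$ with $|y|$ doubly periodic. Then $M_1$ and $M_2$ are not diagonalizable, and $y^2$ is elliptic. Moreover $y^{-2}$ has a meromorphic primitive, whose periods $\chi_1,\chi_2$ satisfy $\im(\bar\chi_1\chi_2)\ne0$.
\end{lem}

\begin{proof}
Put $e_1=\wp(\frac12)$ and $e_3=\wp(\frac i2)$. On $\R+\frac i2$ the function $\wp$ is real and at least $e_3$. Over one period of this line, $\int V|y|^2=-\int|y'|^2$. So $B$ is real and $k(k+1)e_3+B\le0$. On $\frac12+i\R$ we have $\wp\le e_1$, and the same argument gives $k(k+1)e_1+B\ge0$.

Now $\wp\ge e_1$ on $(0,1)$ and $\wp\le e_3$ on $(0,i)$. So $V\ge0$ on the first segment and $V\le0$ on the second. The real functions $y_+(s)$ and $i^{-k-1}y_+(is)$ are therefore convex and increasing on $0<s<1$. In particular $y_+$ does not vanish at $1$ or at $i$, so it is not an eigenvector of $M_1$ or of $M_2$.

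Work in the basis $y_\pm$, and let $R=\mathrm{diag}(1,-1)$. The symmetry $z\mapsto-z$ gives $RM_jR=M_j^{-1}$. Hence $M_j=c_jI+N_j$ with $N_j$ off-diagonal, and $N_j\ne0$ by the previous paragraph. Complex conjugation gives $\overline{M_1}=M_1$ and $\overline{M_2}=M_2^{-1}$. So $c_1$, $c_2$ and $N_1$ are real, and $N_2$ is imaginary. Since $N_1$ and $N_2$ commute, $N_2=\lambda N_1$ with $\lambda\in i\R\setminus\{0\}$.

From $N_j^2=(c_j^2-1)I$ we get
\[
c_2^2-1=\lambda^2(c_1^2-1).
\]
The eigenvalues of $M_j$ on $y$ have modulus one, so $c_j^2\le1$. As $\lambda^2<0$, this forces $c_1^2=c_2^2=1$. Thus each $N_j$ is nonzero and nilpotent, and $y^2$ is elliptic.

Choose a solution $\tilde y$ with $y\tilde y'-y'\tilde y=1$. Then $\tilde y/y$ is a primitive of $y^{-2}$, and $N_j\tilde y=c_j\chi_jy\ne0$. Hence $\chi_2/\chi_1=\pm\lambda$.
\end{proof}

\subsection{The surfaces}
Let $Y$ be a closed Riemann surface of genus $g-1$. Choose a meromorphic one-form $\vartheta$ on $Y$ with a single pole, of order two. Its residue vanishes. After scaling $\vartheta$, a primitive $\zeta$ maps a punctured neighborhood of the pole bijectively onto $\{|\zeta|>\frac12\}$. Let $Y_0$ be the compact surface obtained by removing the pole and $\{|\zeta|>1\}$.

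For small $\varepsilon$, glue $Y_0$ to $T\setminus D_\varepsilon$ by $z=\varepsilon\zeta$. The result $S_\varepsilon$ has genus $g$. It carries the holomorphic quadratic differential
\[
\alpha_\varepsilon=dz^2\ \text{ on }T\setminus D_\varepsilon,\qquad\alpha_\varepsilon=\varepsilon^2\vartheta^2\ \text{ on }Y_0 .
\]

\begin{pro}\label{gap}
For small $\varepsilon$, the pair $(S_\varepsilon,\alpha_\varepsilon)$ has a neighborhood in which no pair admits a solution of \eqref{loc} with $\kappa\in\{0,1\}$, $t>0$ and
\[
\int_St^2|\alpha|^2e^{-2\phi}\,dx\,dy\in4\pi\Z .
\]
\end{pro}

For $\kappa=0$ this integral always equals $4\pi(g-1)$. So Proposition \ref{gap} and Lemma \ref{deg1} together prove Theorem \ref{B}.

Suppose the proposition is false. Then there are $\varepsilon_n\to0$ and pairs $(S_n,\alpha_n)$, as close to $(S_{\varepsilon_n},\alpha_{\varepsilon_n})$ as we wish, that carry such solutions.

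Beltrami differentials supported in a fixed disc inside $Y_0$ span the tangent space of Teichm\"uller space, since no nonzero holomorphic differential vanishes on a disc. We may thus assume that the complex structures of $S_n$ and $S_{\varepsilon_n}$ differ only in that disc, by an amount tending to zero in $C^\infty$. We may also assume that $\alpha_n=q_n\,dz^2$ on $T\setminus D_{\varepsilon_n}$, with $q_n\to1$ uniformly.

Give $S_n$ a conformal metric $h_n$ that equals $|dz|^2/|z|^2$ on the neck $\varepsilon_n\le|z|\le\frac14$, is fixed on $T\setminus D_{1/4}$, and converges smoothly on $Y_0$. These metrics have uniformly bounded geometry and bounded total absolute curvature. Define
\[
r(x)=\tfrac14\ \text{ on }T\setminus D_{1/4},\qquad r(x)=|z|\ \text{ on the neck},\qquad r(x)=\varepsilon_n\ \text{ on }Y_0 .
\]
Taking $\alpha_n$ close enough to $\alpha_{\varepsilon_n}$, we have $|\alpha_n|_{h_n}\le Cr^2$.

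\subsection{The mass outside the torus}
Write the solution metric as $e^{2f_n}h_n$, and as $e^{2\phi_n}|dz|^2$ on $T\setminus D_{\varepsilon_n}$. Let $\bar\phi_n(s)$ be the mean of $\phi_n$ on $\{|z|=s\}$. Multiply the metric by a constant so that $\bar\phi_n(\frac14)=0$. The equation becomes
\[
\Delta_0\phi_n=\kappa_ne^{2\phi_n}+\tau_n^2|q_n|^2e^{-2\phi_n},\qquad\kappa_n\ge0,\quad\tau_n>0 .
\]
The two terms on the right define measures $a_n$ and $b_n$ on all of $S_n$. They satisfy $(a_n+b_n)(S_n)=A$ and $b_n(S_n)\in4\pi\Z$.

By the divergence theorem on $T\setminus D_s$,
\begin{equation}\label{flux}
-2\pi s\,\bar\phi_n'(s)=(a_n+b_n)(T\setminus D_s)\in[0,A].
\end{equation}
In particular $\bar\phi_n\ge0$ on the neck.

Fix a small radius $s_0$, and let $\hat f_n(x)$ be the mean of $f_n$ on the $h_n$-ball $\Ball(x,s_0)$. The function $\Delta_{h_n}f_n$ is the curvature of $h_n$ plus the density of $a_n+b_n$. So it is bounded below and bounded in $L^1$. Hence $f_n\le\hat f_n+C$, and Lemma \ref{osc} bounds $f_n-\hat f_n(x)$ in $L^1(\Ball(x,s_0))$. It follows that $\hat f_n$ changes by a bounded amount over a bounded distance. With \eqref{flux}, this gives
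\[
\hat f_n(x)=\bar\phi_n(r(x))+\log r(x)+O(1).
\]
Jensen's inequality and the mass bound give $\kappa_ne^{2\hat f_n}\le C$ and $\tau_n\le C$. So $a_n$ has bounded density with respect to $h_n$. Since $\bar\phi_n\ge0$, we obtain the decay estimate
\begin{equation}\label{decay}
\tau_n|\alpha_n|_{h_n}e^{-\hat f_n}\le C\tau_n\,r .
\end{equation}

Say that a sequence $x_n\in S_n$ \emph{concentrates} if $\liminf b_n(\Ball(x_n,s))\ge\pi$ for every $s>0$. Among all subsequences, choose one that carries the largest number of concentrating sequences $x_n^i$ with mutual distances bounded away from zero. This number is at most $A/\pi$.

By maximality, for each $\delta>0$ there is $s>0$ with the following property: for large $n$, we have $b_n(\Ball(x,s))<\pi$ whenever $x\notin\bigcup_i\Ball(x_n^i,\delta)$. The Brezis--Merle inequality \cite[Theorem 1]{BM91} then bounds $e^{-2(f_n-\hat f_n)}$ in $L^{3/2}(\Ball(x,s/2))$. By \eqref{decay} and elliptic estimates,
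\begin{equation}\label{reg}
|f_n-\hat f_n|\le C_\delta,\qquad b_n\le C_\delta\tau_n^2r^2\,dA_{h_n}\qquad\text{outside }\bigcup_i\Ball(x^i_n,\delta).
\end{equation}

After a further extraction, each $x_n^i$ either converges to a point of $T\setminus\{0\}$ or satisfies $r(x_n^i)\to0$. Call the limit points $p_1,\dots,p_\ell$, where $\ell\ge0$.

Around the points of the second kind, take disjoint coordinate discs of a small fixed size. By \eqref{decay} and \eqref{reg}, Lemma \ref{Q} applies there, after subtracting the constant $\hat f_n(x_n^i)$, with $\tau=\tau_nr(x_n^i)$. So the $b_n$-mass of each disc lies in $4\pi\Z+o(\tau_n^2)$.

Let $s>0$ be small. By \eqref{reg}, the rest of $\{r<s\}$ has $b_n$-mass at most $C\tau_n^2s^2$. Since $b_n(S_n)\in4\pi\Z$, we conclude that
\begin{equation}\label{star}
\dist\big(b_n(T\setminus D_s),4\pi\Z\big)\le C\tau_n^2s^2\qquad\text{for }n\ge n(s),
\end{equation}
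with $C$ independent of $s$.

\subsection{The mass on the torus}
Pass to a subsequence along which $\kappa_n\to\kappa$, $\tau_n\to\tau$, and $\phi_n\to\phi$ in $C^2_{loc}(T\setminus\{0,p_1,\dots,p_\ell\})$. The limit solves
\[
\Delta_0\phi=\kappa e^{2\phi}+\tau^2e^{-2\phi}.
\]
By \eqref{reg}, $\phi-\bar\phi(|z|)$ is bounded near $0$. So $e^{-2\phi}$ is bounded near $0$. Let $M(s)=-2\pi s\bar\phi'(s)$ be the limit of the masses in \eqref{flux}, and put $M=M(0^+)$. We make two observations.

\begin{enumerate}[(a)]
\item If $M>2\pi$, then $\kappa=0$. Indeed, $e^{2\phi}$ is then not integrable near $0$, whereas $\kappa\int e^{2\phi}\le A$.
\item If $\kappa=0$ and $M=4\pi k$ with $k\in\mathbb N$, then $\phi+2k\log|z|$ extends smoothly across $0$. Indeed, $M-M(s)=O(s^2)$, so this function is bounded, and elliptic regularity applies.
\end{enumerate}

We now reach a contradiction in each of three cases.

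\smallskip
\emph{Case 1: $\tau>0$.} Here $\ell=0$, by Lemma \ref{Qlim}(i). Let $n\to\infty$ and then $s\to0$ in \eqref{star}. This gives $\int_T\tau^2e^{-2\phi}=4\pi k$ for an integer $k\ge1$. By (a), $\kappa=0$ and $M=4\pi k$.

The function $V=\phi_{zz}+\phi_z^2$ is holomorphic on $T\setminus\{0\}$. By (b), it equals $k(k+1)z^{-2}+O(|z|^{-1})$ near $0$. An elliptic function with a single pole has no residue, so $V=k(k+1)\wp+B$.

Solve \eqref{spin} with $\kappa=0$, $q=1$ and $E\equiv1$. Then $\xi$ and $\eta$ are holomorphic. Differentiating \eqref{spin} shows that they solve \eqref{lame}, and they are independent by \eqref{ids}. Since $|\xi|^2+|\eta|^2=e^\phi$ is doubly periodic, $M_1$ and $M_2$ are unitary in this basis. They commute, so they have a common eigenvector with eigenvalues of modulus one, and they are diagonalizable. This contradicts Lemma \ref{Lame}.

\smallskip
\emph{Case 2: $\tau=0$ and $\ell=0$.} Now $b_n(T\setminus D_s)\to0$, and
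\[
\tau_n^{-2}\,b_n(T\setminus D_s)\to\int_{T\setminus D_s}e^{-2\phi}\ge\int_{T\setminus D_{1/4}}e^{-2\phi}>0 .
\]
This contradicts \eqref{star} for small $s$.

\smallskip
\emph{Case 3: $\tau=0$ and $\ell\ge1$.} By Lemma \ref{Qlim}(ii), each $p_j$ carries mass at least $4\pi$. So $\kappa=0$ by (a). By Lemma \ref{Qlim}(iii), each mass is exactly $4\pi$, and $M=4\pi\ell$.

By (b), $\phi_z$ is an elliptic function with simple poles, of residue $1$ at each $p_j$ and $-\ell$ at $0$. Thus $e^\phi=|y|^2$ for a meromorphic function $y$ on $\C$. Near $p_j$, it agrees with the function $U$ of Lemma \ref{Qlim} up to a unimodular constant. So the elliptic function $y''/y$ is holomorphic at every $p_j$, and $y$ solves \eqref{lame} with $k=\ell$.

Let $F$ be a meromorphic primitive of $y^{-2}$, with periods $\chi_1,\chi_2$. Choose a period square $\Omega$ with $0,p_1,\dots,p_\ell$ in its interior. Take $s$ small, and take small disjoint discs $D^j\subset\Omega$ around the $p_j$. Off these discs, $b_n/\tau_n^2\to|F'|^2$. By Lemma \ref{Qlim}(iii),
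\[
\lim_{n\to\infty}\frac{b_n(T\setminus D_s)-4\pi\ell}{\tau_n^2}
=\sum_j\frac12\oint_{\partial D^j}\im(\bar F\,dF)+\int_{\Omega\setminus(D_s\cup\bigcup_jD^j)}|F'|^2 .
\]
We have $d\big(\frac12\im(\bar F\,dF)\big)=|F'|^2dx\,dy$, and $F$ is holomorphic at $0$. By Stokes' theorem, the right side equals
\[
\frac12\oint_{\partial\Omega}\im(\bar F\,dF)-\int_{D_s}|F'|^2=\im(\bar\chi_1\chi_2)+O(s^2).
\]
By \eqref{star}, the left side is $O(s^2)$. Letting $s\to0$ gives $\im(\bar\chi_1\chi_2)=0$, which contradicts Lemma \ref{Lame}.

\smallskip
This proves Proposition \ref{gap} and Theorem \ref{B}. \qed

\section{The case of genus two}\label{s6}

We prove Theorem \ref{C}. For $g=2$, \eqref{lim} is the Euler--Lagrange equation of $\Jcal$. So $\Jcal$ has no critical point on the open set of Theorem \ref{B}.

\subsection{The criterion}
We use two known facts.

First, if $\Jcal$ does not attain its infimum, then along some sequence $t_n\to0$ there are solutions with $t_n^2Ke^{v_n}\rightharpoonup4\pi\delta_{p_0}$, where $p_0$ maximizes $\Phi$ \cite[Theorem 5.3]{HLT21}.

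Second, for fixed $\sigma$, a solution $(g_0,t\alpha)$ of the Gauss--Codazzi equations is determined by the Dolbeault class of $t\bar\alpha/g_0$ \cite{GU07,HLT23}. Equivalently, it is determined by the functional $\beta\mapsto\int_S\beta\,t\bar\alpha/g_0$ on $Q(\sigma)$.

The hyperelliptic involution $\iota$ fixes every element of $Q(\sigma)$. So $(g_0,t\alpha)$ and $(\iota^*g_0,t\alpha)$ define the same functional, and every solution is $\iota$-invariant. Hence the point $p_0$ is fixed by $\iota$, that is, it is a Weierstrass point. This proves the criterion.

\subsection{An example}
The function $e^\Phi$ and the Weierstrass points depend continuously on $(\sigma,\alpha)$. So the hypothesis of the criterion is open, and one example suffices.

For $p\in S$, let $\omega_p$ be a holomorphic one-form, defined locally up to unimodular constants, whose only zero is a double zero at $p$. Comparing Laplacians gives $\|\omega_p\|_\sigma=e^{c_p-4\pi G(\cdot,p)}$ for a constant $c_p$. In a coordinate centered at $p$, write $|\omega_p|\sim l_p|z|^2|dz|$. The symmetry of $G$ then yields
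\begin{equation}\label{robin}
\Phi(P)-\Phi(P')=\log\frac{|\alpha(P)|^2}{l_P\,|\omega_{P'}(P)|}-\log\frac{|\alpha(P')|^2}{l_{P'}\,|\omega_P(P')|}.
\end{equation}
Each quotient is independent of the coordinate used to compute it.

Take the curve $y^2=1-x^5$ with $\alpha=dx^2/y^2$. At the Weierstrass point at infinity, $\alpha$ vanishes and $\Phi=-\infty$. The other five Weierstrass points are permuted transitively by $x\mapsto e^{2\pi i/5}x$, which preserves $K$. So it is enough to compare $P=(0,1)$ with $P'=(1,0)$.

Using $(1-y)(1+y)=x^5$, one checks that we may take
\[
|\omega_P|=\frac{|x|^2}{|1+y|^{2/5}}\Big|\frac{dx}y\Big|,\qquad|\omega_{P'}|=|x-1|\,\Big|\frac{dx}y\Big| .
\]
At $P$, in the coordinate $x$,
\[
|\alpha|^2=1,\qquad l_P=2^{-2/5},\qquad|\omega_{P'}|=1 .
\]
At $P'$, in the coordinate $y$, we have $x=1-y^2/5+\cdots$, and so
\[
|\alpha|^2=(2/5)^4,\qquad l_{P'}=2/25,\qquad|\omega_P|=2/5 .
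\]
By \eqref{robin},
\[
\Phi(P)-\Phi(P')=\log\big(\tfrac54\cdot2^{2/5}\big)>0 .
\]
Thus no Weierstrass point maximizes $\Phi$, and Theorem \ref{C} is proved. \qed

\end{document}
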